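\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Vp}{\mathbb{V}^{\perp}}
\newcommand{\Gh}{G_h(n,m)}
\newcommand{\munm}{\mu_{n,m}}
\newcommand{\PL}{P^L_{\mathbb{V}^{\perp}}}
\newcommand{\PR}{P^R_{\mathbb{V}^{\perp}}}
\newcommand{\VH}{\mathbb{V}\backslash\mathbb{H}^n}
\newcommand{\dvh}{d_{\VH}}

\begin{document}

\title[A short proof for right coset projections]{A short proof of the dimension distortion theorem for right coset projections in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
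We give a short proof of the theorem of Harris, Huynh and Rom\'an-Garc\'ia on Hausdorff dimension under vertical projections in $\Hn$. It covers the Euclidean metric, the right coset quotient metric, and both sharpness statements. The proof rests on writing each vertical projection as a shear followed by an orthogonal projection. It needs no slicing theorem, and its only substantial tool is Frostman's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Marstrand \cite{Marstrand} proved in 1954 that a planar Borel set of Hausdorff dimension $s$ projects onto a set of dimension $\min\{s,1\}$ in almost every direction. Kaufman \cite{Kaufman} found a proof by energy integrals, and Mattila \cite{MattilaProj} extended the theorem to all dimensions. The corresponding questions in Heisenberg groups were raised in \cite{BDFMT,BFMT}, and the case of vertical projections in the first Heisenberg group has been pursued in \cite{FH,HarrisFourier,FO,HarrisPacking}, among other papers. Harris, Huynh and Rom\'an-Garc\'ia \cite{HHR} considered the vertical projections whose fibers are right cosets, and obtained almost sure lower bounds in every Heisenberg group. The purpose of this note is to simplify the proof of their main theorem.

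We use the notation of \cite{HHR}. Identify $\R^{2n}$ with $\mathbb{C}^n$ and let $\omega(z,\zeta)=\langle iz,\zeta\rangle$, where $\langle\cdot,\cdot\rangle$ is the real inner product. The group $\Hn$ is $\R^{2n}\times\R$ with the product
\[ (z,t)*(\zeta,\tau)=\left(z+\zeta,\ t+\tau+\tfrac12\omega(z,\zeta)\right). \]
We write $|\cdot|$ for the Euclidean norm and $\|(z,t)\|=(|z|^4+16t^2)^{1/4}$ for the Kor\'anyi gauge. The Kor\'anyi metric $\|q^{-1}*p\|$ and the Carnot-Carath\'eodory metric $d_{cc}(p,q)$ are left invariant and bi-Lipschitz equivalent. Hausdorff dimension is denoted by $\dim_{\Hn}$ for these two metrics, and by $\dim_E$ for the Euclidean metric.

For $1\le m\le n$, let $\Gh$ be the space of $m$-dimensional subspaces of $\R^{2n}$ on which $\omega$ vanishes. The unitary group $U(n)$ acts transitively on it, and $\munm$ is the invariant probability measure. Each $V\in\Gh$ determines the subgroups $\V=V\times\{0\}$ and $\Vp=V^\perp\times\R$. With $\pi_W$ denoting orthogonal projection onto $W$, the two vertical projections from $\Hn$ onto $\Vp$ are
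\[ \PL(p)=p*\pi_{\V}(p)^{-1},\qquad \PR(p)=\pi_{\V}(p)^{-1}*p. \]
The map $\PR$ fixes $\Vp$ pointwise, and its fibers are the right cosets $\V*p$. Thus $\Vp$ carries the quotient metric
\[ \dvh(p,q)=\inf_{v\in V}d_{cc}\big((v,0)*p,\,q\big), \]
whose Hausdorff dimension is denoted by $\dim_{\VH}$. The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.2]{HHR}}]\label{main}
Let $1\le m\le n$ and let $A\subseteq\Hn$ be a Borel set. Then, for $\munm$-almost every $V\in\Gh$,
\begin{equation}\label{euclid}
\dim_E\PL(A),\ \dim_E\PR(A)\ge
\begin{cases}
\dim_EA, & 0\le\dim_EA\le 2n-m,\\
2n-m, & 2n-m\le\dim_EA\le 2n,\\
\dim_EA-m, & 2n\le\dim_EA\le 2n+1,
\end{cases}
\end{equation}
and
\begin{equation}\label{quotient}
\dim_{\VH}\PR(A)\ge
\begin{cases}
\frac12\dim_{\Hn}A, & 0\le\dim_{\Hn}A\le 2,\\
\dim_{\Hn}A-1, & 2\le\dim_{\Hn}A\le 2n-m+1,\\
2n-m, & 2n-m+1\le\dim_{\Hn}A\le 2n+1,\\
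\dim_{\Hn}A-m-1, & 2n+1\le\dim_{\Hn}A\le 2n+2.
\end{cases}
\end{equation}
These bounds are sharp in the following ranges. If $\dim_EA\le 2n-m$, then equality holds in \eqref{euclid} for almost every $V$. For each $d\in[0,2n-m+1]$ there is a compact set $A$ with $\dim_{\Hn}A=d$ such that equality holds in \eqref{quotient} for a set of $V$ of positive measure.
\end{theorem}

The original proof is the only one we know of for general $n$ and $m$. Our main observation is that a vertical projection differs from the orthogonal projection onto $\Vp$ by a shear that fixes $z$ and is locally bi-Lipschitz, uniformly in $V$. The proof becomes simpler in three places.
\begin{enumerate}
\item In \cite{HHR}, the bound $\dim_EA-m$ is derived from a slicing theorem, proved in Appendix~A there by means of sliced measures, followed by the choice of a transversal slice on which the projection can be inverted. Here it follows from a single inclusion of sets.
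\item The case analysis in the energy estimate is replaced by a pointwise inequality, Lemma~\ref{pointwise}.
\item In \cite{HHR}, the sharpness of \eqref{quotient} for $d>2$ passes through an equivalence between almost sure statements for the two metrics (Lemma~3.3 there). That equivalence needs a second energy estimate and decompositions of both the set and the Grassmannian. We avoid it by placing the examples in the cube $[1,2]^{2n+1}$, where one computation handles every $d$.
\end{enumerate}

Several ingredients come from earlier work. The plan of proving \eqref{euclid} first and then comparing dimensions is that of \cite{HHR}. So are the metric comparisons in Lemma~\ref{metrics} and the use of product sets as examples, the latter going back to \cite{BRSC}. For $m=1$ the shear occurs in \cite[Section 2.3]{HHR}, where it serves to identify the quotient metric but is not used to estimate dimension. After the shear, our two Euclidean steps are the standard ones for linear projections, namely a product inequality and Kaufman's energy method. Harris and Mattila \cite[Section 4]{HM} use the same two steps for orthogonal projections onto vertical planes in parabolic space. Lemma~\ref{comparison} is from \cite{BRSC,BTW}, and Lemma~\ref{average} is from \cite{BFMT}. All of the lemmas are proved below.

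\section{Straightening the vertical projections in \texorpdfstring{$\Hn$}{Heisenberg groups}}

In this section $V\in\Gh$ is fixed. We first factor the projections through a shear, and then compare the quotient metric with the Euclidean one. From now on, $P_V$ stands for either $\PL$ or $\PR$.

\subsection{The shear}
Define
\[ \Phi_V^{\pm}(z,t)=\left(z,\ t\pm\tfrac12\omega(\pi_Vz,z)\right). \]
The group law gives
\begin{equation}\label{factor}
\PL=\pi_{\Vp}\circ\Phi_V^+,\qquad \PR=\pi_{\Vp}\circ\Phi_V^-.
\end{equation}
Write $\Phi_V$ for the shear that corresponds to $P_V$. If $|z|,|\zeta|\le M$, then bilinearity gives
\[ \tfrac12\left|\omega(\pi_Vz,z)-\omega(\pi_V\zeta,\zeta)\right|\le M|z-\zeta|. \]
The two shears are inverse to each other and preserve the cylinder $\{|z|\le M\}$. Hence each is $(1+M)$-bi-Lipschitz on this cylinder for the Euclidean metric. In particular, $\Phi_V$ preserves $\dim_E$, and $P_V$ does not increase it.

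\begin{lemma}\label{pointwise}
Let $p=(z,t)$ and $q=(\zeta,\tau)$ with $|z|,|\zeta|\le M$, and let $e$ be a unit vector with $z-\zeta=|z-\zeta|e$. Then
\[ |P_V(p)-P_V(q)|\ge\frac{|\pi_{V^\perp}e|}{1+M}\,|p-q|. \]
\end{lemma}

\begin{proof}
We have $\Phi_V(p)-\Phi_V(q)=(|z-\zeta|e,u)$ for some $u\in\R$. By \eqref{factor} and since $|\pi_{V^\perp}e|\le1$,
\[ |P_V(p)-P_V(q)|^2=|z-\zeta|^2|\pi_{V^\perp}e|^2+u^2\ge|\pi_{V^\perp}e|^2\,|\Phi_V(p)-\Phi_V(q)|^2. \]
Now use the bi-Lipschitz bound for $\Phi_V$.
\end{proof}

\subsection{The quotient metric}
Since $\PR(p)\in\V*p$, left invariance shows that
\begin{equation}\label{gauge}
\dvh\big(\PR(p),\PR(q)\big)\sim\inf_{v\in V}\|q^{-1}*(v,0)*p\|\qquad\text{for all }p,q\in\Hn.
\end{equation}

\begin{lemma}[{cf.\ \cite[Lemmas 3.1 and 3.2]{HHR}}]\label{metrics}
\leavevmode
\begin{enumerate}
\item[(a)] Every $B\subseteq\Vp$ satisfies $\dim_EB\le\dim_{\VH}B$.
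\item[(b)] Let $A\subseteq\Hn$ be bounded, and suppose there is $v\in V$ with $\omega(v,z)\ge1$ for all $(z,t)\in A$. Then $\dim_{\VH}\PR(A)\le\dim_EA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By countable stability we may take $B$ to be Euclidean bounded. Let $p,q\in B$, $v\in V$ and $\xi=q^{-1}*(v,0)*p$. Then $p=\PR(q*\xi)$ and $q=\PR(q*0)$. The map $(q,\xi)\mapsto\PR(q*\xi)$ is polynomial, so if $\|\xi\|\le1$ then
\[ |p-q|\lesssim_B|\xi|\le2\|\xi\|. \]
If $\|\xi\|>1$, then $|p-q|\lesssim_B\|\xi\|$ holds because $B$ is bounded. Taking the infimum over $v$ and using \eqref{gauge} gives $|p-q|\lesssim_B\dvh(p,q)$.

(b) For $p=(z,t)$ and $q=(\zeta,\tau)$ in $A$, and $\lambda\in\R$,
\[ q^{-1}*(\lambda v,0)*p=\left(z-\zeta+\lambda v,\ \ t-\tau+\tfrac12\omega(z-\zeta,\zeta)+\tfrac{\lambda}{2}\omega(v,z+\zeta)\right). \]
Since $\omega(v,z+\zeta)\ge2$, the last coordinate vanishes for some $\lambda$ with $|\lambda|\lesssim_A|p-q|$. For this $\lambda$ the gauge equals $|z-\zeta+\lambda v|\lesssim_{A,v}|p-q|$. By \eqref{gauge}, $\PR$ is Lipschitz from $(A,|\cdot|)$ to $(\Vp,\dvh)$.
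\end{proof}

\section{Dimension distortion by vertical projections in \texorpdfstring{$\Hn$}{Heisenberg groups}}

The Euclidean $s$-energy of a measure $\nu$ is
\[ I_s(\nu)=\iint|p-q|^{-s}\,d\nu(p)\,d\nu(q). \]
We use Frostman's lemma in the following form \cite[Theorem 2.8]{MattilaBook}. If $A$ is Borel and $0<s<\dim_EA$, then some compact subset of $A$ carries a probability measure of finite $s$-energy. Conversely, a compact set that carries such a measure has Euclidean dimension at least $s$.

Define the increasing functions
\[ g(s)=\max\big\{\min\{s,2n-m\},\ s-m\big\},\qquad h(d)=\max\{d/2,\ d-1\}, \]
and note that $h$ is strictly increasing. We need two standard lemmas.

\begin{lemma}\label{average}
For $0<s<2n-m$, the integral $c_s=\int|\pi_{V^\perp}e|^{-s}\,d\munm(V)$ is finite and does not depend on the unit vector $e\in\R^{2n}$.
\end{lemma}

\begin{proof}
It is independent of $e$ because $U(n)$ preserves $\munm$ and is transitive on the unit sphere. By homogeneity and Tonelli's theorem,
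\[ c_s\int_{|z|\le1}|z|^{-s}\,dz=\int\!\!\int_{|z|\le1}|\pi_{V^\perp}z|^{-s}\,dz\,d\munm(V). \]
The inner integral on the right does not depend on $V$, and it is finite because $s<\dim V^\perp$.
\end{proof}

\begin{lemma}\label{comparison}
Every $A\subseteq\Hn$ satisfies $\dim_EA\ge h(\dim_{\Hn}A)$.
\end{lemma}

\begin{proof}
We may take $A$ to be bounded, so that $|q^{-1}*p|\le C|p-q|$ for $p,q\in A$. A subset of $A$ of Euclidean diameter at most $r\le1$ is then contained in a left translate of $\{|z|\le Cr,\ |t|\le Cr\}$. This set lies in one Kor\'anyi ball of radius $\lesssim r^{1/2}$. It is also covered by $\lesssim r^{-1}$ Kor\'anyi balls of radius $\lesssim r$, centered at points $(0,jr^2)$ with $j\in\mathbb{Z}$. Applying this to each member of a cover of $A$ gives $\dim_{\Hn}A\le\min\{2\dim_EA,\ \dim_EA+1\}$.
\end{proof}

In terms of $g$ and $h$, the inequalities \eqref{euclid} and \eqref{quotient} read
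\[ \dim_EP_V(A)\ge g(\dim_EA),\qquad \dim_{\VH}\PR(A)\ge g\big(h(\dim_{\Hn}A)\big). \]

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The Euclidean bound.} For every $V$, \eqref{factor} gives
\[ \Phi_V(A)\subseteq P_V(A)+\V, \]
and the right side is isometric to $P_V(A)\times\R^m$. Taking the product with $\R^m$ raises dimension by at most $m$, since a unit cube in $\R^m$ is covered by $\lesssim r^{-m}$ cubes of side $r\le 1$. Therefore
\[ \dim_EA=\dim_E\Phi_V(A)\le\dim_EP_V(A)+m. \]

Next let $0<s<\min\{\dim_EA,2n-m\}$. Choose a probability measure $\nu$ with $I_s(\nu)<\infty$ on a compact subset $K$ of $A$, and choose $M$ with $K\subseteq\{|z|\le M\}$. The vector $e$ in Lemma~\ref{pointwise} does not depend on $V$. So Tonelli's theorem and Lemmas~\ref{pointwise} and~\ref{average} give
\begin{align*}
\int I_s(P_{V\#}\nu)\,d\munm(V)&=\iiint|P_V(p)-P_V(q)|^{-s}\,d\munm(V)\,d\nu(p)\,d\nu(q)\\
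&\le(1+M)^sc_s\,I_s(\nu)<\infty.
\end{align*}
Hence $\dim_EP_V(A)\ge\dim_EP_V(K)\ge s$ for almost every $V$. Letting $s$ increase to $\min\{\dim_EA,2n-m\}$ along a sequence completes the proof of \eqref{euclid}.

\smallskip
\emph{The quotient bound.} By Lemma~\ref{metrics}(a), \eqref{euclid} and Lemma~\ref{comparison}, for almost every $V$,
\[ \dim_{\VH}\PR(A)\ge\dim_E\PR(A)\ge g(\dim_EA)\ge g\big(h(\dim_{\Hn}A)\big). \]

\smallskip
\emph{Sharpness.} Since $P_V$ does not increase $\dim_E$, the bound \eqref{euclid} is almost surely an equality when $\dim_EA\le2n-m$.

For $a\in[0,1]$, let $K_a\subseteq[1,2]$ be a symmetric Cantor set of dimension $a$, where $K_0$ is a point and $K_1=[1,2]$. For $0<r\le1$, the set $K_a$ is covered by $\lesssim r^{-a}$ intervals of length $r$, and its natural probability measure gives mass $\lesssim r^a$ to every interval of length $r$. Given $d\in[0,2n-m+1]$, put
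\[ A=(K_a)^{2n}\times K_b,\qquad (a,b)=\begin{cases}\left(0,\frac d2\right), & d\le2,\\[2pt] \left(\frac{d-2}{2n},1\right), & d>2.\end{cases} \]
The covering property gives $\dim_EA\le2na+b=h(d)$. A Kor\'anyi ball of radius $r$ lies over a Euclidean ball of radius $r$ in $\R^{2n}$, and meets each vertical line in an interval of length at most $r^2$. By Fubini's theorem, the product measure on $A$ gives it mass $\lesssim r^{2na+2b}=r^d$. Thus $\dim_{\Hn}A\ge d$ by the mass distribution principle, and Lemma~\ref{comparison} yields
\[ h(d)\le h(\dim_{\Hn}A)\le\dim_EA\le h(d). \]
It follows that $\dim_{\Hn}A=d$ and $\dim_EA=h(d)$.

Let $e_1$ be the first standard basis vector, and let $v_0=-2ie_1$. Since $A\subseteq[1,2]^{2n+1}$, we have $\omega(v_0,z)=2\langle e_1,z\rangle\ge2$ for all $(z,t)\in A$. Choose $V_0\in\Gh$ containing $v_0$. For all $V$ in a neighborhood of $V_0$, the vector $v=\pi_Vv_0$ satisfies $\omega(v,z)\ge1$ on $A$, so Lemma~\ref{metrics}(b) gives
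\[ \dim_{\VH}\PR(A)\le\dim_EA=h(d)=g(h(d)). \]
The last equality holds because $h(d)\le2n-m$. The invariant measure $\munm$ is positive on nonempty open sets, so equality holds in \eqref{quotient} for a set of $V$ of positive measure.
\end{proof}

\begin{remark}
The bound for left coset projections in \cite[Theorem 1.3]{HHR} follows as it does there. On bounded sets $|p-q|\lesssim\|q^{-1}*p\|$, so for almost every $V$,
\[ \dim_{\Hn}\PL(A)\ge\dim_E\PL(A)\ge g\big(h(\dim_{\Hn}A)\big). \]
\end{remark}

\section{Open questions}

\subsection*{Bounds above \texorpdfstring{$2n-m$}{2n-m}}
Our proof of \eqref{euclid} uses only that the shears fix $z$ and are uniformly locally bi-Lipschitz. It therefore applies to the linear maps $\pi_{\Vp}$ as well. For those maps the bound $g$ is attained in every dimension, by subsets of $\R^{2n}\times\{0\}$ and by the sets $\R^{2n}\times K_b$. Any improvement of \eqref{euclid} must use more about the shears. Better bounds than those of Theorem~\ref{main} are known when $n=1$; see \cite[Section 4]{HHR}, \cite{FO} and the introduction of \cite{HarrisPacking}. We do not know the optimal bounds for $n\ge2$ outside the sharp ranges of Theorem~\ref{main}.

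\end{document}
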